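\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mzn}{\overline{M}_{0,n}}
\newcommand{\git}{/\!/}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\step}[2]{\bigskip\noindent\underline{Step #1:} #2\par\medskip}

\begin{document}

\title[Nonsingular models between $\Mzn$ and GIT quotients]
{Nonsingular models between the moduli space of pointed stable
rational curves and GIT quotients}
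\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiem and Moon factored the morphism from $\Mzn$ to the symmetric GIT
quotient $(\PP^1)^n\git SL(2)$ into blow-ups. For an arbitrary
linearization, we determine all nonsingular varieties between $\Mzn$
and the quotient, and we factor every morphism between two of them
into blow-ups along transversal centers. The main step is to show
that a nonsingular variety between a wonderful compactification and
its base is again a wonderful compactification. We also prove that
the sequence of Kiem and Moon contains every nonsingular projective
$S_n$-equivariant birational image of $\Mzn$, and that for $n\ge 8$
some birational morphism $\Mzn\to(\PP^1)^{n-3}$ is not a composition
of smooth blow-ups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The moduli space $\Mzn$ of pointed stable rational curves can be
built by blow-ups in many ways. Keel \cite{Keel} starts from
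$(\PP^1)^{n-3}$ and Kapranov \cite{Kapranov} from $\PP^{n-3}$, and
Hassett \cite{Hassett} interprets such constructions through his
spaces $\Mb_{0,b}$ of weighted pointed curves. Kiem and Moon
\cite[Theorem 1.1]{KiemMoon} start from the GIT quotient
$(\PP^1)^n\git SL(2)$ with the symmetric linearization. After blowing
up its singular points, if any, they reach $\Mzn$ by blow-ups along
transversal unions of smooth subvarieties, passing through the Hassett
spaces with equal weights.

Each of these results exhibits one chain of nonsingular varieties
between $\Mzn$ and one GIT quotient. In this paper we find \emph{all}
nonsingular varieties between $\Mzn$ and \emph{any} such quotient, and
we show that the theorem of Kiem and Moon holds for all morphisms
among them.

We work over $\CC$, with $n\ge5$ and $[n]=\{1,\dots,n\}$. Up to scale,
an ample linearization on $(\PP^1)^n$ with stable points is a vector
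$a\in\QQ^n$ with $0<a_i<1$ and $\sum a_i=2$. Let $Q_a$ be the quotient
and $\pi_a:\Mzn\to Q_a$ be Kapranov's birational morphism. A variety
$X$ lies \emph{between} $\Mzn$ and $Q_a$ if $\pi_a$ factors into
birational morphisms $\Mzn\to X\to Q_a$. We do not assume that $X$ is
projective or that it is a moduli space. Morphisms between such
varieties are understood to be over $Q_a$.

Write $a(S)=\sum_{i\in S}a_i$ and
\[
\cK_a=\{S\subset[n]\;:\;|S|\ge3,\ a(S)\le1\}.
\]
Distinct sets $S_1,\dots,S_r$ with $r\ge2$ form a \emph{cycle} if
there are distinct elements $i_1,\dots,i_r$ with $i_k,i_{k+1}\in S_k$
for all $k$, where $i_{r+1}=i_1$. A family $\cB\subset\cK_a$ is
\emph{admissible} if
\begin{enumerate}
\item[(A1)] whenever the union of a cycle in $\cB$ belongs to $\cK_a$,
it belongs to $\cB$;
\item[(A2)] whenever $T$ and $T^c$ both belong to $\cK_a$, at least one
of them belongs to $\cB$.
\end{enumerate}

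\begin{theorem}\label{thmA}
For every linearization $a$ the following hold.
\begin{enumerate}
\item There is a bijection $\cB\mapsto M_\cB$ from the admissible
families to the isomorphism classes of nonsingular varieties between
$\Mzn$ and $Q_a$.
\item There is a morphism $M_{\cB'}\to M_\cB$ if and only if
$\cB\subset\cB'$. In that case the families
$\cB_j=\cB\cup\{S\in\cB':|S|>j\}$ are admissible, and
\[
M_{\cB'}=M_{\cB_2}\to M_{\cB_3}\to\cdots\to M_{\cB_n}=M_\cB
\]
is a sequence of blow-ups. The center in $M_{\cB_j}$ is a transversal
union of smooth subvarieties, one for each $S\in\cB'-\cB$ with $|S|=j$.
\item We have $\Mzn=M_{\cK_a}$. More generally, if $a_i\le b_i\le1$
and $\sum b_i>2$, then $\Mb_{0,b}$ corresponds to
$\{S\in\cK_a:b(S)>1\}$. The blow-up of the singular points of $Q_a$
corresponds to $\{T:T,T^c\in\cK_a\}$.
\end{enumerate}
\end{theorem}

For $a_i=2/n$, the families $\{S\in\cK_a:|S|>k\}$ give back the
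sequence of Kiem and Moon. Our second result shows that this sequence
is the only symmetric one, even when no morphism to a GIT quotient is
assumed.

\begin{theorem}\label{thmB}
Let $f:\Mzn\to X$ be an $S_n$-equivariant birational morphism to a
nonsingular projective variety. Then $f$ is the reduction morphism to
$\Mb_{0,(\epsilon,\dots,\epsilon)}$ for some $\frac2n<\epsilon\le1$.
\end{theorem}

These theorems suggest that every birational morphism from $\Mzn$ to a
nonsingular variety might factor into smooth blow-ups. This is false.

\begin{theorem}\label{thmC}
For every $n\ge8$ there is a birational morphism
$\Mzn\to(\PP^1)^{n-3}$ which is not a composition of blow-ups along
nonsingular centers.
\end{theorem}

The closest earlier classification is due to Moon, Summers, von Albade
and Xie \cite{MSAX}. They determine which of Smyth's modular
compactifications \cite{Smyth} are nonsingular, so their varieties are
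assumed from the outset to be moduli spaces of curves. The
construction of our varieties $M_\cB$ and of the blow-ups among them
is an application of the wonderful compactifications of De Concini and
Procesi \cite{DP} and of Li \cite{Li}. For Hassett spaces it is
essentially known from \cite{Hassett,KiemMoon}. The main new assertion
in Theorem \ref{thmA} is that there are no other nonsingular varieties.
We deduce it from the following converse to Li's construction, whose
terms are recalled in \S\ref{sec2.3}.

\begin{theorem}\label{thmD}
Let $\cG$ be a building set in a nonsingular variety $V$, with
wonderful compactification $V_\cG$. Every nonsingular variety between
$V_\cG$ and $V$ equals $V_\cN$ for a unique building set
$\cN\subset\cG$.
\end{theorem}

This applies, for instance, to the Fulton--MacPherson morphism
$Y[n]\to Y^n$ of \cite{FM} for a nonsingular $Y$ of any dimension.

To prove Theorem \ref{thmD}, we let $\cN$ record the exceptional
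divisors which survive on the given variety $X$. By induction, $X$ is
obtained from a wonderful compactification by contracting at most one
divisor. The product structure of the boundary then forces a finite
morphism $X\to V_\cN$. Finally, a discrepancy computation shows that if
$\cN$ were not a building set, $V_\cN$ would have a normal singular
point, which is impossible under a nonsingular $X$. To deduce Theorem
\ref{thmA}, we show that a nonsingular variety between $\Mzn$ and
$Q_a$ always maps to a small resolution of $Q_a$, and we take this
resolution as $V$.

The paper is organized as follows. In \S\ref{sec2} we collect
background material. We prove Theorem \ref{thmD} in \S\ref{sec3},
Theorem \ref{thmA} in \S\ref{sec4}, Theorem \ref{thmB} in
\S\ref{sec5} and Theorem \ref{thmC} in \S\ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Birational morphisms}\label{sec2.1}
Varieties are irreducible and separated. We say that $Y$
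\emph{dominates} $X$ if the evident birational map
$Y\dashrightarrow X$ is a morphism. The following facts about a proper
birational morphism $h:Y\to X$ are standard.
\begin{enumerate}
\item[(B1)] If $X$ and $Y$ are nonsingular, then $K_{Y/X}$ is effective
and its support is the exceptional locus. In particular, $h$ is an
isomorphism if it contracts no divisor. The group $\Pic(Y)$ is
generated by $h^*\Pic(X)$ and the exceptional divisors.
\item[(B2)] If moreover $H$ is an $h$-ample divisor, then
$E=h^*h_*H-H$ is effective by \cite[Lemma 3.39]{KollarMori}, $-E$ is
$h$-ample, and the support of $E$ is the exceptional locus. Every point
of this locus lies on a rational curve contracted by $h$ (Abhyankar's
lemma, \cite[Proposition 1.3]{KollarMori}).
\item[(B3)] If $X$ is normal, the fibers of $h$ are connected, and a
morphism from $Y$ which is constant on them factors through $X$.
\end{enumerate}

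\begin{lemma}\label{lemprod}
If a morphism $Y_1\times Y_2\to X$ is constant on a rational curve
$(\gamma_1,\gamma_2):\PP^1\to Y_1\times Y_2$, then it is constant on
$\gamma_1(\PP^1)\times\gamma_2(\PP^1)$.
\end{lemma}
\begin{proof}
The induced morphism $\PP^1\times\PP^1\to X$ sends the diagonal to a
point $x$. A general curve of bidegree $(1,1)$ therefore maps into an
affine neighborhood of $x$, hence to a point. This point is $x$,
because the curve meets the diagonal.
\end{proof}

\subsection{Moduli of pointed rational curves}\label{sec2.2}
For $2\le|S|\le n-2$, let
\[
D_S=D_{S^c}\cong\Mb_{0,S\cup\{*\}}\times\Mb_{0,S^c\cup\{*\}}
\]
be the corresponding boundary divisor of $\Mzn$. These divisors have
normal crossings and generate the Picard group, and their complement
$M_{0,n}$ is affine. The cross-ratio which vanishes when $x_i=x_j$ or
$x_k=x_l$ is a morphism $\Mzn\to\PP^1$. Its zero divisor is the sum of
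the $D_S$ with $i,j\in S$ and $k,l\notin S$ (see \cite{Keel}).

For $|S|\ge3$ and $l\notin S$, place $x_l$ at $\infty$. The differences
$x_i-x_j$ with $i,j\in S$ then define a surjective morphism
\[
\kappa_{S,l}:\Mzn\to\Mb_{0,S\cup\{l\}}\to\PP^{|S|-2}.
\]
The second arrow is birational and contracts exactly the divisors
$D_{S'}$ with $S'\subsetneq S$ and $|S'|\ge3$. The morphism $\pi_a$
retracts a stable curve onto a component on which the resulting
configuration is semistable. Both morphisms are due to Kapranov
\cite{Kapranov}. Here a configuration is semistable (resp.\ stable) if
each set $S$ of coinciding points has $a(S)\le1$ (resp.\ $a(S)<1$).

For rational weights $0<b_i\le1$ with $\sum b_i>2$, the space
$\Mb_{0,b}$ is nonsingular and projective. The reduction morphism
$\Mzn\to\Mb_{0,b}$ collapses the tails of weight at most $1$. Its
exceptional divisors are the $D_S$ with $|S|\ge3$ and $b(S)\le1$, and
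on such a divisor it contracts the factor $\Mb_{0,S\cup\{*\}}$. If
$b_i\ge a_i$ for all $i$, then $\pi_a$ factors through $\Mb_{0,b}$. See
\cite[\S\S2, 4, 8]{Hassett}.

\subsection{Wonderful compactifications}\label{sec2.3}
Let $V$ be a nonsingular variety. An \emph{arrangement} $\cA$ is a
finite set of nonsingular closed subvarieties, closed under nonempty
scheme-theoretic intersections. Blowing up a divisor has no effect, so
we assume that each member $A$ has codimension $c_A\ge2$. Nonsingular
subvarieties through a point are \emph{transversal} there if their
conormal spaces are linearly independent.

A subset $\cG\subset\cA$ is a \emph{building set} if, for each $v\in V$,
the minimal members of $\cG$ through $v$ are transversal at $v$. This
is the pointwise form of \cite[Definition 2.2]{Li}. For example, $\cA$
is a building set. For any subset $\cG\subset\cA$, let $V_\cG$ be the
blow-up of $V$ along the product of the ideals $I_A$, $A\in\cG$. A
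birational model over $V$ dominates $V_\cG$ exactly when all these
ideals become invertible on it.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Li}}]\label{thmLi}
If $\cG$ is a building set, then $V_\cG$ is nonsingular, with one
exceptional divisor $E_A$ for each $A\in\cG$. If $\cG$ is ordered so
that all initial segments $\cG_i$ are building sets, then each
$V_{\cG_{i+1}}\to V_{\cG_i}$ is a blow-up along a nonsingular
subvariety.
\end{theorem}

An order by increasing dimension has this property. The divisor $E_A$
is the proper transform of the exceptional divisor of $\bl_AV$. Hence,
for $A\in\cG$,
\begin{equation}\label{eqideal}
I_A\cO_{V_\cG}=\cO\Big(-\sum_{B\in\cG,\,B\subset A}E_B\Big),
\qquad K_{V_\cG/V}=\sum_{B\in\cG}(c_B-1)E_B .
\end{equation}

The next proposition compares two building sets. Combinatorial
statements of this kind appear in \cite{DP,FeichtnerMuller,BD}.

\begin{proposition}\label{propchain}
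Let $\cG\subset\cG'$ be building sets, and let $A_1,\dots,A_t$ be
distinct minimal members of $\cG'-\cG$. Then
$\cG''=\cG\cup\{A_1,\dots,A_t\}$ is a building set, and
$V_{\cG''}\to V_\cG$ is the blow-up along a transversal union of
nonsingular subvarieties $Z_1,\dots,Z_t$, where $Z_i$ maps onto $A_i$.
\end{proposition}
\begin{proof}
Suppose first that $t=1$. We need only check the building condition at
a point $v$ where $A_1$ is a minimal member of $\cG''$ through $v$. Then
$A_1$ is minimal in $\cG'$ too. The other minimal members of $\cG''$
through $v$ are minimal in $\cG$, so they are transversal. Each of them
contains a minimal member of $\cG'$ through $v$ different from $A_1$.
Since $\cG'$ is a building set, the sum of their conormal spaces is
independent of that of $A_1$. So $\cG''$ is a building set. Now apply
Theorem \ref{thmLi} with $A_1$ placed last.

In general, the same argument shows that each
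$\cG\cup\{A_1,\dots,A_i\}$ is a building set. Let $Y_i$ be its wonderful
compactification, let $Y=V_\cG$, and write
$V_{\cG\cup\{A_i\}}=\bl_{Z_i}Y$. Then $Y_i$ is the blow-up of $Y$ along
$I_{Z_1}\cdots I_{Z_i}$. This product is the ideal of the union if the
$Z_j$ are transversal, so it remains to prove transversality.

Suppose that $Z_1,\dots,Z_{i-1}$ are transversal, so that $Y_{i-1}$ is
the fiber product over $Y$ of their blow-ups. No $Z_j$ contains another,
because the same is true of the $A_j$. So the nonsingular center $Z'$
of $Y_i\to Y_{i-1}$ is the proper transform of $Z_i$, and
$I_{Z_i}\cO_{Y_i}=\cO(-E_{A_i})$. It follows that $Z'$ is the whole
preimage of $Z_i$, and that the differentials of the equations of $Z_i$
have no common zero on the projectivized normal bundle of $Z'$. As the
codimensions agree, a nonzero conormal vector of $Z_i$ has nonzero
pull-back at every point of $Y_{i-1}$ above it.

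Now suppose $\lambda_i=\sum_{j<i}\lambda_j$ at $y\in Z_i$, where the sum
is over the $Z_j$ through $y$ and $\lambda_j$ is conormal to $Z_j$.
Choose a point of $Y_{i-1}$ over $y$ whose $j$-th coordinate is a normal
direction killed by $\lambda_j$. There each $\lambda_j$ with $j<i$ pulls
back to zero. Hence $\lambda_i=0$.
\end{proof}

\begin{lemma}\label{lemdescent}
Let $\cG\subset\cG'$ be building sets, and let $V^\circ\subset V$ be an
open set meeting every member of $\cG'-\cG$. If a morphism
$V_{\cG'}\to X$ factors through $V_\cG$ over $V^\circ$, then it factors
through $V_\cG$.
\end{lemma}
\begin{proof}
By Proposition \ref{propchain}, $V_{\cG'}\to V_\cG$ is a sequence of
smooth blow-ups whose centers are irreducible and meet the preimage of
$V^\circ$. The last exceptional divisor is a projective bundle. The
morphism to $X$ is constant on its general fiber, hence on every fiber.
So the morphism descends by (B3), and we repeat the argument.
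\end{proof}

\section{Nonsingular contractions of wonderful compactifications}
\label{sec3}

In this section we prove the following.

\begin{theorem}\label{thm3}
Let $\cA$ be an arrangement in $V$ and let $X$ be a nonsingular variety
between $V_\cA$ and $V$. Let $\cN$ be the set of $A\in\cA$ such that
$E_A$ is not contracted in $X$. Then $\cN$ is a building set and
$X=V_\cN$.
\end{theorem}

Theorem \ref{thmD} follows, because $V_\cA$ dominates $V_\cG$, and a
building set can be read off from the exceptional divisors of its
wonderful compactification.

Note that $V_\cA\to X$ is proper and surjective, so that $X\to V$ is
proper. We use induction on $|\cA|$, the case $\cA=\emptyset$ being
trivial. The statement is local on $V$. After removing the members
which miss a given point, we may therefore assume that $\cA$ has a
smallest member $C$.

\step{1}{Reduction to the contraction of one divisor.}

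By induction, the theorem holds over $V-C$. Hence $\cN'=\cN\cup\{C\}$
is a building set. Put $X'=V_{\cN'}$. Lemma \ref{lemdescent} gives a
morphism
\[
h:X'\to X
\]
which is an isomorphism away from the preimage $E=E_C$ of $C$. If
$C\in\cN$, then $h$ is an isomorphism by (B1) and we are done.

From now on let $C\notin\cN$. Then $E$ is the exceptional locus of $h$.
Since $X'$ is projective over $V$, (B2) shows that $-E$ is $h$-ample.
For $A\in\cN$ put $\bar E_A=h(E_A)$ and write
\[
h^*\bar E_A=E_A+\mu_AE,
\]
where $\mu_A$ is a nonnegative integer. Functions in $I_A$ vanish on
$\bar E_B$ for $B\subset A$, while $I_A$ has order one along $E$ by
\eqref{eqideal}. Thus
\begin{equation}\label{eqmu}
\sum_{B\in\cN,\,B\subset A}\mu_B\le1 .
\end{equation}

\step{2}{If $A$ is minimal in $\cN$, then $\mu_A=1$.}

We first find a product inside $E_A$, as in the description of the
boundary in \cite{DP}. Let $\cN_1=\{B\in\cN:B\supset A\}$ and
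$\cN_2=\cN'-\cN_1$, and put $X_i=V_{\cN_i}$. Then $X'$ is a closed
subvariety of $X_1\times X_2$. By \eqref{eqideal}, $E+E_A$ is pulled back
from $X_1$ and $E$ is pulled back from $X_2$.

Fix $v\in C$ and put
\[
P_1=\PP(T_vV/T_vA)\subset\bl_AV,\qquad
P_2=\PP(T_vA/T_vC)\subset\bl_CV .
\]
In $V_{\{A,C\}}\subset\bl_AV\times\bl_CV$, the fiber over $v$ of the
exceptional divisor of $A$ is $P_1\times P_2$. The morphism
$X_1\to\bl_AV$ is an isomorphism off the proper transforms of the
$B\supsetneq A$, and these meet $P_1$ in proper linear subspaces. The
morphism $X_2\to\bl_CV$ is an isomorphism off the proper transforms of
the $B\in\cN-\cN_1$. These meet $P_2$ in proper linear subspaces,
because $T_vA\cap T_vB=T_v(A\cap B)\ne T_vA$.

So $P_i$ has a proper transform $Y_i\subset X_i$, and
$X'\to V_{\{A,C\}}$ is an isomorphism over a general point of
$P_1\times P_2$. Consequently $Y_1\times Y_2\subset X'$, and near a
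general point $y$ of $Y_1\times Y_2$, this product is the whole fiber of
$E_A\to A$ over $v$.

Suppose $\mu_A=0$, so that $E_A=h^{-1}(\bar E_A)$. Since $y\in E$, there
is a rational curve $\gamma$ through $y$ which is contracted by $h$. It
lies in $E_A$ and over $v$, hence in $Y_1\times Y_2$. Write
$\gamma=(\gamma_1,\gamma_2)$. By Lemma \ref{lemprod}, $h$ is constant on
$\gamma_1(\PP^1)\times\{y_2\}$ for $y_2\in\gamma_2(\PP^1)$. The divisor
$E$ comes from $X_2$, so it is trivial on this set. As $-E$ is
$h$-ample, $\gamma_1$ is constant. Since $E+E_A$ comes from $X_1$, we get
$(E+E_A)\cdot\gamma=0$. But $E_A\cdot\gamma=h^*\bar E_A\cdot\gamma=0$ and
$E\cdot\gamma<0$, a contradiction.

\step{3}{There is a finite birational morphism $X\to V_\cN$.}

Let $A_1,\dots,A_s$ be the minimal members of $\cN$. By Step 2, equality
holds in \eqref{eqmu} for all $A\in\cN$, and $\mu_A=0$ unless $A$ is one
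of the $A_i$. Write
\[
I_A\cO_X=J_A\cdot\cO_X\Big(-\sum_{B\in\cN,\,B\subset A}\bar E_B\Big)
\]
for an ideal $J_A$. By \eqref{eqideal} and equality in \eqref{eqmu}, we
have $J_A\cO_{X'}=\cO_{X'}$. Since $h$ is surjective, $J_A=\cO_X$. So $X$
dominates $V_\cN$.

By (B1), $\Pic(X)$ is generated by $\Pic(V)$ and the $\bar E_A$, hence by
$\Pic(V)$ and the sheaves $I_A\cO_X$. All of these are pulled back from
$V_\cN$. On the other hand, any complete curve in the nonsingular variety
$X$ has positive intersection with some divisor. Indeed, take the closure
of the zero set of a local function which vanishes at a point of the
curve but not along it. So $X\to V_\cN$ contracts no curve, and it is
finite.

\step{4}{$\cN$ is a building set and $X=V_\cN$.}

We have $K_{X/V}=\sum_{A\in\cN}(c_A-1)\bar E_A$. Together with
\eqref{eqideal}, this gives
\[
K_{X'/X}=\Big(c_C-1-\sum_{i=1}^s(c_{A_i}-1)\Big)E .
\]
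The coefficient is positive by (B1), so
\begin{equation}\label{eqdisc}
\sum_{i=1}^s(c_{A_i}-1)\le c_C-2 .
\end{equation}

Consider the scheme
\[
W=\bl_{A_1}V\times_V\cdots\times_V\bl_{A_s}V .
\]
It is locally defined by $(s-1)\dim V$ equations in the nonsingular
variety $\prod_i\bl_{A_i}V$. Over $V-C$ the $A_i$ are transversal, so
there $W$ is nonsingular and irreducible of dimension $\dim V$. By
\eqref{eqdisc}, the part of $W$ over $C$ has dimension at most
$\dim V-2$. Thus $W$ is an irreducible local complete intersection which
is nonsingular in codimension one. In particular it is normal and equals
$V_{\{A_1,\dots,A_s\}}$.

Suppose the $A_i$ are not transversal at some $v\in C$. Take a nontrivial
relation $\sum\lambda_i=0$ with $\lambda_i$ conormal to $A_i$ at $v$. Let
$p_i\in\PP(T_vV/T_vA_i)$ be a general direction killed by $\lambda_i$, and
let $p=(p_1,\dots,p_s)\in W$. Each $\lambda_i$ pulls back to zero at
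$p_i\in\bl_{A_i}V$. So $(\lambda_1,\dots,\lambda_s)$ is a nonzero conormal
vector of the diagonal $V\subset V^s$ whose pull-back vanishes at $p$. The
equations of $W$ thus have dependent differentials at $p$, and $W$ is
singular there.

Every other member $B$ of $\cN$ contains some $A_i$. Its proper transform
in $\bl_{A_i}V$ meets $\PP(T_vV/T_vA_i)$ in codimension $c_B\ge2$, so it
misses $p_i$. Hence $I_B\cO_W$ is invertible at $p$, and $V_\cN\to W$ is
an isomorphism near $p$. By Step 3 and normality, $X\to W$ is an
isomorphism over a neighborhood of $p$. This is absurd, since $X$ is
nonsingular.

So $\cN$ is a building set. Then $V_\cN$ is nonsingular, and the finite
birational morphism $X\to V_\cN$ is an isomorphism. This proves Theorem
\ref{thm3}.\qed

\section{Blow-up construction of all nonsingular models}\label{sec4}

We now prove Theorem \ref{thmA}. Write $Q=Q_a$ and $\cK=\cK_a$.

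\step{1}{Small resolutions of $Q$.}

Besides its stable part $Q^s$, the quotient $Q$ has one point
$q_T=q_{T^c}$ for each partition $T\sqcup T^c$ with $a(T)=1$. Both parts
have at least two elements. The configurations with $x_i\ne x_j$ for all
$i\in T$, $j\in T^c$ form the nonvanishing locus of the invariant section
$\prod_{i\in T,j\in T^c}(x_i-x_j)^{Na_ia_j}$, with $N$ sufficiently
divisible. Their quotient $U_T$ is therefore an open neighborhood of
$q_T$.

Fix $t\in T$ and $t'\in T^c$, and put $x_t=0$ and $x_{t'}=\infty$. The
remaining group $\CC^*$ acts with opposite weights on
$u=(x_i)_{i\in T-\{t\}}$ and $w=(1/x_j)_{j\in T^c-\{t'\}}$. So $U_T$ is the
variety of matrices $(u_iw_j)$ of rank at most one with no entry equal to
$1$. Its only point outside $Q^s$ is the vertex $q_T$, which is singular
exactly when $T,T^c\in\cK$. The closure of the graph of
\[
[u]=\kappa_{T,t'}:U_T\dashrightarrow\PP^{|T|-2}
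\]
is the quotient of the open set $\{u\ne0\}$ by $\CC^*$. It is a small
resolution if $q_T$ is singular, and it is $U_T$ itself if $|T|=2$.

A \emph{selection} is a family $\tau$ consisting of exactly one of $T,T^c$
for each singular point $q_T$. Let $Q_\tau\to Q$ be obtained by replacing
$U_T$ with the above graph closure for each $T\in\tau$. Call a set $S$
\emph{light} if $a(S)<1$ or $S\in\cK-\tau$. By the local description, the
configurations in which every set of coinciding points is light form a
principal $PGL(2)$-bundle over $Q_\tau$. In particular $Q_\tau$ is
nonsingular. A light set has at most $n-2$ elements. Since $n\ge5$,
exactly one of $S,S^c$ is light whenever $2\le|S|\le n-2$.

For a light set $S$ with $|S|\ge2$, let $\Delta_S\subset Q_\tau$ be the
locus where the points of $S$ coincide. The $\Delta_S$ with $S\in\cK-\tau$
and their nonempty intersections form an arrangement, because their
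preimages in $(\PP^1)^n$ are open subsets of polydiagonals. We identify
subfamilies of $\cK-\tau$ with the corresponding sets of diagonals.

\step{2}{A family $\cB$ with $\tau\subset\cB\subset\cK$ is admissible if
and only if $\cB-\tau$ is a building set in $Q_\tau$.}

Condition (A2) says exactly that $\cB$ contains a selection, so it holds.
A set in $\cK$ which is not light belongs to $\tau\subset\cB$. Thus (A1)
concerns only cycles whose union is light.

In $(\PP^1)^n$, the conormal space of the diagonal of $S$ is
$R_S=\{\lambda\in\CC^S:\sum\lambda_i=0\}\subset\CC^n$. A linear relation
among several spaces $R_S$ is a $1$-cycle with complex coefficients on
the bipartite graph which joins each $S$ to its elements. So diagonals
through a point are transversal if and only if their index sets contain
no cycle.

Assume (A1). The minimal diagonals of $\cB-\tau$ through a point
correspond to the maximal members of $\cB$ whose points coincide there.
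These contain no cycle, since the union of a cycle would be a larger such
member. So $\cB-\tau$ is a building set.

Conversely, assume that $\cB-\tau$ is a building set, and let
$S_1,\dots,S_r$ be a cycle in $\cB$ with light union $U$. By the building
condition at a general point of $\Delta_U$, the spaces $R_S$ are
independent as $S$ runs over the maximal members of $\cB$ contained in
$U$. Assign to each $S_k$ one such member containing it. In the relation
$\sum_k(e_{i_k}-e_{i_{k+1}})=0$ among standard basis vectors, no proper
nonempty partial sum vanishes. Hence all the $S_k$ are assigned to the
same member, which must be $U$.

\step{3}{Construction of $M_\cB$, and proof of (2).}

For $S\in\cK$ define $Q(S)\to Q$ as follows. Over $Q^s$, blow up the
locus where the points of $S$ coincide. Over $U_T$, take the closure of
the graph of $\kappa_{S,t'}$ if $S\subset T$ and of $\kappa_{S,t}$ if
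$S\subset T^c$, and do nothing otherwise. These pieces glue, because the
differences which define $\kappa_{S,l}$ generate the ideal of the diagonal
of $S$. Let $M_\cB$ be the closure of $M_{0,n}$ in
$Q\times\prod_{S\in\cB}Q(S)$. Then $M_\tau=Q_\tau$, and the same remark on
differences gives
\begin{equation}\label{eqMB}
M_\cB=(Q_\tau)_{\cB-\tau}\qquad\text{for every selection }\tau\subset\cB .
\end{equation}
If $\cB$ is admissible, then $M_\cB$ is nonsingular by Step 2 and Theorem
\ref{thmLi}. Each $Q(S)$ is locally either $Q$ itself or the graph closure
of some $\kappa_{S,l}$, and $\kappa_{S,l}$ is a morphism on $\Mzn$. So
$\Mzn$ dominates $M_\cB$.

Let $\cB$ be admissible, let $S\in\cK-\cB$, and choose $\tau\subset\cB$. By
\eqref{eqMB}, no divisor of $M_\cB$ has image $\Delta_S$ in $Q_\tau$. So
$M_\cB$ does not dominate $\bl_{\Delta_S}Q_\tau$, and therefore it does not
dominate $Q(S)$. It follows that $M_{\cB'}$ dominates $M_\cB$ if and only
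if $\cB\subset\cB'$. In particular $\cB\mapsto M_\cB$ is injective.

If $\tau\subset\cB\subset\cB'$, the diagonals $\Delta_S$ with
$S\in\cB'-\cB$ and $|S|=j$ are minimal members of $\cB'-\cB_j$. So the rest
of (2) follows from Proposition \ref{propchain} and Step 2, by descending
induction on $j$.

\step{4}{$\Mzn=M_\cK$.}

By \eqref{eqMB}, the complement of $M_{0,n}$ in $M_\cK$ has one prime
divisor over $\Delta_S$ for each light set $S$ with $|S|\ge2$. Their number
is the number of boundary divisors of $\Mzn$. So $\Mzn\to M_\cK$ contracts
no divisor, and it is an isomorphism by (B1). For $S\in\cK-\tau$, the
divisor $D_S$ maps onto $\Delta_S$ by collapsing a tail, and hence
$D_S=E_S$.

\step{5}{Every nonsingular variety $X$ between $\Mzn$ and $Q$ is some
$M_\cB$.}

Let $q_T$ be a singular point. We claim that $X$ dominates $Q(T)$ or
$Q(T^c)$. To prove this we work over $U=U_T$.

Let $P_1=\PP^{|T|-2}$ and $P_2=\PP^{|T^c|-2}$. The blow-up $\tilde U$ of $U$
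at $q_T$ is the graph closure of $([u],[w])$. It is an open neighborhood
of the zero section in the line bundle $\cO(-1,-1)$ over $P_1\times P_2$.
Let $\cG$ consist of the proper transforms in $\tilde U$ of the diagonals
of the sets $S\in\cK$ properly contained in $T$ or $T^c$. They are the
preimages of linear subspaces of $P_1$ or $P_2$. Both $\tilde U$ and
$U-\{q_T\}$ are smooth and surjective over $P_1\times P_2$. Hence a subset
of $\cG$ is a building set in $\tilde U$ as soon as it is one in
$U-\{q_T\}$. In particular $\cG$ is a building set, and
$\Mzn|_U=\tilde U_\cG$ by Step 4.

By Theorem \ref{thmD} applied over $U-\{q_T\}$, there is a building set
$\cN\subset\cG$ such that $X$ agrees with $X'=\tilde U_\cN$ away from $q_T$.
Lemma \ref{lemdescent} gives a morphism $h:X'\to X|_U$. Since blowing up
commutes with flat base change, the fiber of $X'$ over $q_T$ is a prime
divisor $E=Y_1\times Y_2$, where $Y_i$ is a blow-up of $P_i$.

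If $h$ is an isomorphism, the claim holds. Otherwise $E$ is the exceptional
locus of $h$, and $-E$ is $h$-ample. By (B2) and Lemma \ref{lemprod}, $h$
contracts a curve $\gamma$ lying in one factor, say in
$\{y_1\}\times Y_2$. Write the pull-back of $\cO_{P_1}(1)$ to $X'$ as
$h^*L+eE$. It has degree zero on $\gamma$, so $e=0$. Therefore $X'\to P_1$
is constant on the fibers of $h$, and it descends to $X|_U$. Thus $X$
dominates $Q(T)$, as claimed.

So $X$ dominates $Q_\tau$ for some selection $\tau$. As
$\Mzn=(Q_\tau)_{\cK-\tau}$, Theorem \ref{thmD} shows that $X=(Q_\tau)_\cN$
for a building set $\cN\subset\cK-\tau$. By Step 2, $\cB=\cN\cup\tau$ is
admissible, and $X=M_\cB$. This proves (1).

\step{6}{Proof of (3).}

By (1), $\Mb_{0,b}=M_\cB$ for an admissible $\cB$. Let $S\in\cK$. If
$b(S)\le1$, the reduction morphism contracts the factor
$\Mb_{0,S\cup\{*\}}$ of $D_S$, on which $\kappa_{S,l}$ is not constant. So
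$S\notin\cB$.

Conversely, if $S\notin\cB$, then $D_S$ is contracted in $M_\cB$ by
\eqref{eqMB} and Step 4. So either $b(S)\le1$, or $b(S^c)\le1$ and
$|S^c|\ge3$. In the second case $S^c\in\cK-\cB$, contrary to (A2). Hence
$\cB=\{S\in\cK:b(S)>1\}$.

The last assertion of (3) follows from the description of $\tilde U$ in
Step 5. The proof of Theorem \ref{thmA} is complete.\qed

\begin{remark}
Let $a_i=2/n$ and $m=\lfloor n/2\rfloor\ge4$. All the $m$-element sets,
together with any collection of $(m-1)$-element sets, form an admissible
family. So Theorem \ref{thmA} covers at least $2^{\binom{n}{m-1}}$ models
over the symmetric quotient, of which $m-1$ or fewer occur in
\cite{KiemMoon}. The families of Hassett spaces in (3) are closed under
passing to larger sets of $\cK$, but admissible families need not be. An
example for odd $n$ is $\{\{1,2,3\}\}$.
\end{remark}

\section{Symmetric contractions of $\Mzn$}\label{sec5}

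In this section we prove Theorem \ref{thmB}, using the test curves of Keel
and McKernan \cite{KeelMcKernan}. Let $|S|=j$ with $3\le j\le n-1$. Fix
general points of $\PP^1$ indexed by $S$, and attach a fixed general tail
marked by $S^c$ at a moving point. If $j=n-1$, the tail is just a marked
point. This gives a curve $C_S\subset\Mzn$. It meets each $D_{S-\{i\}}$,
$i\in S$, once. If $j\le n-2$, it lies in $D_S$, and
\[
D_S\cdot C_S=2-j,\qquad K_{\Mzn}\cdot C_S=j-4 .
\]
It meets no other boundary divisor. So a combination of boundary divisors
with coefficient $e_j$ on $D_S$ and $e_{j-1}$ on each $D_{S-\{i\}}$ has
degree
\begin{equation}\label{eqtest}
je_{j-1}-(j-2)e_j
\end{equation}
on $C_S$, where $e_{n-1}=0$.

\begin{lemma}\label{lemsym}
Let $j\ge3$ and let $L$ be a nef $S_j$-invariant class on $\Mb_{0,j+1}$. If
$L$ has degree zero on a complete curve which meets $M_{0,j+1}$, then
$L\cdot C_{[j]}=0$.
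\end{lemma}
\begin{proof}
By averaging, $L=\sum e_{|S|}D_S$, summed over $S\subset[j]$ with
$2\le|S|\le j-1$. If $L\cdot C_{[j]}>0$, then $e_{j-1}>0$. Nefness and
\eqref{eqtest} then give $e_i>0$ for all $2\le i\le j-1$, by descending
induction. A complete curve which meets the affine variety $M_{0,j+1}$
also meets the boundary, so $L$ is positive on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $L$ be the pull-back of an invariant ample class on $X$. The curves
$C_{[n-1]}$ cover an open subset of $\Mzn$, so $L$ is positive on them. By
Lemma \ref{lemsym}, the exceptional locus of $f$ lies in the boundary.

Suppose that $f$ contracts $D_S$. The restriction of $L$ to $D_S$ is a sum
of nef classes from the two factors. A contracted curve through a general
point of $D_S$ projects to a curve of degree zero which meets the interior
of one factor. By Lemma \ref{lemsym}, after replacing $S$ by $S^c$ if
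necessary,
\begin{equation}\label{eqcontr}
|S|\ge3\quad\text{and}\quad f\text{ contracts }C_S .
\end{equation}

Let $m=\lfloor n/2\rfloor$. Put $N_k=\Mb_{0,(1/k,\dots,1/k)}$ for
$2\le k<n/2$, and let $N_m$ be the symmetric GIT quotient. By Theorem
\ref{thmA}, these definitions agree for odd $n$, and
\[
\Mzn=N_2\to N_3\to\cdots\to N_m
\]
is a sequence of blow-ups. Let $k$ be maximal such that $f$ factors as
$\Mzn\xrightarrow{\rho}N_k\xrightarrow{h}X$. We show that $h$ is an
isomorphism.

The invariant rational Picard group of $N_m$ has rank one, since all $D_S$
with $3\le|S|\le m$ are contracted there. So if $k=m$, then $h$ is finite,
hence an isomorphism. In this case $n$ is odd, because $X$ is nonsingular.

Suppose that $k<m$ and that $h$ is not an isomorphism. By (B2) and
averaging, there is an invariant effective divisor $E$ on $N_k$, with the
same support as $K_{N_k/X}$, such that $-E$ is $h$-ample. Let $e_{|S|}$ and
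$d_{|S|}$ be the coefficients of $D_S$ in $\rho^*E$ and $\rho^*K_{N_k/X}$.
They are nonnegative, $e_i=e_{n-i}$, and $e_i>0$ exactly when $d_i>0$.

The exceptional divisors of $\rho$ are the $D_S$ with $3\le|S|\le k$. At a
general point of $\rho(D_S)$, the boundary of $N_k$ consists of the
$\binom{|S|}2$ diagonal divisors of pairs in $S$. Hence $e_i=\binom i2e_2$
for $2\le i\le k$. So the least positive coefficient $e_j$ is attained on
a divisor $D_S$, $|S|=j$, which is not contracted by $\rho$. This divisor
is contracted by $f$, so we may assume \eqref{eqcontr}.

The curves $C_S$ cover an open subset of $D_S$, so $\rho$ does not contract
them. Thus $\rho^*E\cdot C_S<0$, and \eqref{eqtest} gives $e_{j-1}<e_j$. By
minimality, $e_{j-1}=0$, and so $d_{j-1}=0$. Therefore
\begin{equation}\label{eqneg}
\rho^*K_{N_k}\cdot C_S=\rho^*K_{N_k/X}\cdot C_S=-(j-2)d_j<0 .
\end{equation}

Since $\rho$ does not contract $D_S$, either $k+1\le j\le n-k-1$ or
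$j=n-2$. If $j=n-2$ and $k\ge3$, then $e_{j-1}=e_3=3e_2=3e_j>0$, which is
false. So $k+1\le j\le n-k$ in all cases. If $j\ge k+2$, then $C_S$ misses
the exceptional divisors of $\rho$. This gives
$\rho^*K_{N_k}\cdot C_S=j-4\ge0$, contrary to \eqref{eqneg}. Hence $j=k+1$.

The curve $\rho(C_S)$ is then contracted both by $h$ and by the blow-up
$\varphi:N_k\to N_{k+1}$. Invariant classes on $N_k$ are spanned by
pull-backs from $N_{k+1}$ and the exceptional divisor of $\varphi$, which
is negative on $\rho(C_S)$. As $L\cdot C_S=0$, the class $L$ is a pull-back
from $N_{k+1}$. By (B3), $f$ factors through $N_{k+1}$, contradicting the
choice of $k$.
\end{proof}

\section{A contraction which does not factor}\label{sec6}

Finally we prove Theorem \ref{thmC}. The morphism below is one of the
birational morphisms of Castravet and Tevelev \cite[\S2]{CT}, namely the
one attached to the hypertree $\{127,347,567,135,246\}$.

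\begin{proof}[Proof of Theorem \ref{thmC}]
Let $n=8$, and put $x_7=0$ and $x_8=\infty$. The cross-ratios
\[
y_1=\frac{x_1}{x_2},\quad y_2=\frac{x_3}{x_4},\quad y_3=\frac{x_5}{x_6},
\quad y_4=\frac{x_1-x_3}{x_5-x_3},\quad y_5=\frac{x_2-x_4}{x_6-x_4}
\]
define $f:\Mb_{0,8}\to(\PP^1)^5$. Let $\kappa=\kappa_{[7],8}$ be the
morphism $[x_1:\cdots:x_6]$ to $\PP^5$. Clearing denominators gives five
equations, which define $\Gamma\subset\CC^5\times\PP^5$. Four of them
express $x_1,x_2,x_3,x_5$ in terms of $x_4$ and $x_6$. So $\Gamma$ is the
irreducible hypersurface $Rx_4=Px_6$ in $\CC^5\times\PP^1$, where
\[
R=y_1(1-y_5)-y_2(1-y_4),\qquad P=y_3y_4-y_1y_5 .
\]
The morphism $(f,\kappa):f^{-1}(\CC^5)\to\Gamma$ is birational, and
$\Gamma\to\CC^5$ is an isomorphism off $\Theta=\{P=R=0\}$. So $f$ is
birational. Near the origin we can solve $R=0$ for $y_2$, and $\Theta$
becomes the singular irreducible threefold $y_3y_4=y_1y_5$.

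Choose points
\[
q_1\in D_{13567}\cap D_{57}\cap D_{13}\cap D_{24},\qquad
q_2\in D_{123457}\cap D_{13457}\cap D_{137}\cap D_{37}.
\]
They are distinct. By \S\ref{sec2.2}, the functions $y_1,\dots,y_5$ vanish
on the boundary divisors which induce the partitions $17|28$, $37|48$,
$57|68$, $13|58$ and $24|68$ respectively. Hence $f(q_1)=f(q_2)=0$.

Suppose that $f$ is a composition of smooth blow-ups. Consider the first
center which meets the fiber over $0$. It gives, near $0$, a nonsingular
subvariety $Z\ni0$ of codimension at least two whose ideal is invertible
at $q_1$ and $q_2$. So some prime divisor $G$ through $q_1$ maps into $Z$.

If $\kappa$ does not contract $G$, then the image of $G$ in $\Gamma$ has
dimension four. It lies in $\Theta\times\PP^1$, because $f$ contracts $G$.
Then $f(G)=\Theta=Z$ near $0$, which is impossible as $\Theta$ is singular.
So $\kappa$ contracts $G$, and the only such divisor through $q_1$ is
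$D_{13567}$. On this divisor $y_1=y_2=0$. The functions $y_3,y_4$ are
independent on one factor, and $y_5$ is a coordinate on the other.
Therefore $Z=\{y_1=y_2=0\}$ near $0$.

Let $t_1,t_2,t_3$ be local equations of $D_{13457},D_{137},D_{37}$ at $q_2$.
Up to units, $y_1=t_1t_2$ and $y_2=t_2t_3$. So the ideal of $Z$ pulls back
to $t_2\cdot(t_1,t_3)$, which is not invertible. This is a contradiction.

For $n>8$, the cross-ratios of $(x_1,x_2,x_3,x_i)$ with $i>8$ give a
birational morphism $\Mzn\to\Mb_{0,8}\times(\PP^1)^{n-8}$. Let
$z\in(\PP^1)^{n-8}$ be general. The fibers over $(q_1,z)$ and $(q_2,z)$ are
single points, since $z$ places the new markings at distinct nonspecial
points of one component. So this morphism is an isomorphism near both
points. Compose it with $f\times\mathrm{id}$. The argument above used only
neighborhoods of $q_1$ and $q_2$, and it applies over $(0,z)$ after taking
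products with $(\PP^1)^{n-8}$.
\end{proof}

\begin{remark}
For $n=5$, every birational morphism to a nonsingular variety factors into
smooth blow-ups, since $\Mb_{0,5}$ is a surface. We do not settle the cases
$n=6,7$. By \cite{CT}, the morphism above contracts a divisor which meets
$M_{0,n}$. We also do not know whether factorization can fail for a
morphism to a nonsingular variety which is an isomorphism on $M_{0,n}$. By
Theorem \ref{thmA}, the target of such a morphism could not dominate any
quotient $Q_a$.
\end{remark}

\end{document}
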